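\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\pp}{\mathbf{P}}
\newcommand{\mm}{\mathbf{M}}
\newcommand{\cp}{\mathcal{FO}(\forall,\exists,\wedge)}
\newcommand{\ext}{\mathrm{ext}}

\title{Quantified Conjunctive Queries on Posets,\\ One Variable at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bova, Ganian, and Szeider proved that evaluating a quantified conjunctive query
of size $k$ on a finite poset of width $w$ is fixed-parameter tractable, with a
fourfold exponential dependence on $k$. We give a short, self-contained proof of
their theorem, which also lowers the parameter dependence to $w^{k(k+1)}$. After
removing cycles from the query, we visit its variables in topological order and
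confine each one to a small set of elements. A single monotonicity argument
justifies every step, for both kinds of quantifier.
\end{abstract}

\section{Introduction}

\noindent\textit{Motivation.}
A \emph{quantified conjunctive query}, or \emph{conjunctive positive sentence},
is a first-order sentence whose logical symbols are among $\forall$, $\exists$,
and $\wedge$. Bova, Ganian, and Szeider~\cite{BGS} studied the model checking
problem for such sentences on finite posets. They showed that it is
$\mathrm{NP}$-hard on a fixed poset with four elements. Their main result is
that it can nevertheless be solved in time
\begin{equation}\label{eq:old}
\exp^4_w(O(k))\cdot n^{O(1)},
\end{equation}
where $w$ is the width of the poset, $k$ is the size of the sentence, and $n$ is
the size of the instance~\cite[Theorem~2]{BGS}. Here $\exp^1_w(x)=w^x$ and
$\exp^{i+1}_w(x)=w^{\exp^i_w(x)}$. Their proof puts the sentence in a normal form
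with four clauses, divides both the existential variables and the elements of the
poset into lower and upper ones, and defines a depth on each side. Two
transformations of strategies in the model checking game then relate the depths.

Fixed-parameter tractability was later extended to all of first-order logic by
Gajarsk\'y et al.~\cite{GHL}, by means of a locality lemma for posets. A second
proof goes through twin-width~\cite{BKTW}, which Balab\'an and
Hlin\v{e}n\'y~\cite{BH} showed to be at most linear in the width. These general
methods need more machinery, and they do not give~\eqref{eq:old}. Indeed, they
also apply to colored chains, that is, to words, where first-order model checking
admits no elementary parameter dependence unless
$\mathrm{FPT}=\mathrm{AW}[*]$~\cite{FG}. For existential logic, a simpler and
faster algorithm than the original one is given in~\cite{GHOO}. We know of no
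corresponding result for quantified conjunctive queries.

\medskip

\noindent\textit{Contribution.}
We prove that \emph{conjunctive positive sentences can be model checked on finite
posets in time $w^{k(k+1)}\cdot n^{O(1)}$} (Theorem~\ref{th:main}), which
implies~\eqref{eq:old}. The proof relies on no outside result.

The idea is as follows. View each atom $u\le v$ as an edge from $u$ to $v$. Cycles
are easily removed (Proposition~\ref{prop:acyclic}), so we may process the
variables in topological order, \emph{regardless of their order in the quantifier
prefix}. When we reach a variable $z$, the variables with an edge to $z$ have
already been confined to a small set $S$. Group the elements of the poset into
levels, according to \emph{how many} elements of $S$ lie below them. Moving $z$
down within a level falsifies no atom. Thus an existential $z$ needs only the
minimal elements of the levels, and a universal $z$ only the maximal ones
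(Lemma~\ref{lemma:relativize}). There are at most $|S|+1$ levels, and each
contributes an antichain (Lemma~\ref{lemma:levels}). So $|S|+1$ grows by a factor
of at most $w+1$ per variable, and at the end we can use exhaustive search.

The closest earlier work is~\cite{BGS}, to which we owe the plan of relativizing
quantifiers to small sets, built in rounds from the extremal elements of classes
that are determined by earlier rounds. The two preliminary facts in
Section~\ref{sect:acyclic} are also contained in~\cite{BGS}; we include direct
proofs. Discarding a value because another can replace it is the
\emph{substitutability} principle of Freuder~\cite{Freuder}, studied for
quantified constraints by Bordeaux, Cadoli, and Mancini~\cite{BCM}. What we add
is the relativization of one variable at a time in topological order, and the
grouping of elements by a count. The first replaces the games, the two depths,
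the division into lower and upper, and all of the normal form except acyclicity.
The second makes the size bound immediate.

\section{Preliminaries}\label{sect:prelim}

We write $[m]$ for $\{1,\ldots,m\}$. The size of a sentence $\phi$ is denoted by
$\|\phi\|$, and that of an instance $(\pp,\phi)$ by $\|(\pp,\phi)\|$.

\medskip

\noindent\textit{Partially Ordered Sets.}
A \emph{poset} $\pp=(P,\le)$ is a finite nonempty set with a reflexive,
antisymmetric, and transitive relation. It is a \emph{chain} if any two elements
are comparable. An \emph{antichain} is a set of pairwise incomparable elements,
and $\mathrm{width}(\pp)$ is the largest size of an antichain. For
$X\subseteq P$, the sets $\min(X)$ and $\max(X)$ of minimal and maximal elements
of $X$ are antichains. Each element of $X$ is above some element of $\min(X)$ and
below some element of $\max(X)$; ``above'' and ``below'' always allow equality.

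A one-element poset satisfies every conjunctive positive sentence, so \emph{we
assume throughout that $|P|\ge 2$}.

\medskip

\noindent\textit{Conjunctive Positive Logic.}
Let $\cp$ be the class of conjunctive positive sentences over the vocabulary
$\{\le\}$. On posets, an atom $u=v$ can be replaced by $u\le v\wedge v\le u$.
After renaming variables apart and moving the quantifiers to the front, which
takes polynomial time, a sentence of size $k$ has the form
\begin{equation}\label{eq:prenex}
\phi=Q_1z_1\ldots Q_mz_m\,C .
\end{equation}
Here $m\le k$, the variables $z_i$ are distinct, $Q_i\in\{\forall,\exists\}$, and
the \emph{matrix} $C$ is a conjunction of atoms $u\le v$. \emph{We take all
sentences to be in this form.}

A \emph{relativization} of $\phi$ in $\pp$ gives each variable $z_i$ a nonempty
\emph{range} $D\subseteq P$ and replaces $Q_iz_i$ by $(Q_iz_i\in D)$, with the
usual meaning. We identify $\phi$ with the relativization in which every range
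is~$P$.

\section{Acyclic Forms}\label{sect:acyclic}

Let $\mm_\phi$ be the digraph on the variables of $\phi$ with an edge from $u$ to
$v$ whenever $u$ and $v$ are distinct and $u\le v$ is an atom of $\phi$. We call
$\phi$ \emph{acyclic} if $\mm_\phi$ has no directed cycle. The following is part
of the reduction in \cite[Proposition~1]{BGS}.

\begin{proposition}\label{prop:acyclic}
Given a poset $\pp$ and $\phi\in\cp$, one can in polynomial time either determine
that $\pp\not\models\phi$, or compute an acyclic sentence in $\cp$ that has no
more variables than $\phi$ and is equivalent to $\phi$ on $\pp$.
\end{proposition}

\begin{proof}
Suppose that distinct variables $u$ and $v$ lie on a directed cycle, with $u$
quantified first. Let $Qv\,\psi$ be the subformula starting at the quantifier of
$v$. By transitivity and antisymmetry, the matrix can hold only if $u$ and $v$
have the same value. The same is true of $\psi$, which quantifies neither
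variable.

If $Q=\forall$, then $\forall v\,\psi$ fails under every assignment because
$|P|\ge2$, and so $\pp\not\models\phi$. If $Q=\exists$, then $\exists v\,\psi$ is
equivalent on $\pp$ to $\psi$ with $u$ substituted for $v$. We make this
replacement, which removes a variable and adds no atoms, and repeat while there is
a cycle.
\end{proof}

For $w=1$, the bound~\eqref{eq:old}, read literally, asserts polynomial time. The
next proposition, a special case of \cite[Corollary~1]{BGS}, covers this boundary
case and is not needed for anything else.

\begin{proposition}\label{prop:chain}
An acyclic sentence $\phi\in\cp$ is true in a chain $\pp$ if and only if
$\mm_\phi$ has no directed path between two distinct universal variables.
\end{proposition}

\begin{proof}
A path from a universal variable $x$ to another one $x'$ makes the matrix fail
whenever $x$ is the top and $x'$ the bottom of $\pp$, so $\phi$ is false. If there
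is no such path, set an existential variable to the top if it is reachable from a
universal variable, and to the bottom otherwise. Consider an edge from $u$ to $v$.
Either $u$ is set to the bottom, or $v$ is reachable from a universal variable by
a nonempty path. In the latter case $v$ is existential, by hypothesis and
acyclicity, and is set to the top. Either way $u\le v$ holds, whatever the values
of the universal variables.
\end{proof}

\section{Fixed-Parameter Tractability}\label{sect:fpt}

\emph{Throughout this section, $\pp$ is a poset of width $w$.} We define small
ranges, show that one variable can be confined to such a range, and then iterate.

\subsection{Levels in the Structure}

Let $S\subseteq P$. The \emph{$S$-levels} of $\pp$ are the sets
\[
L_j=\bigl\{\,p\in P \;:\; |\{s\in S : s\le p\}|=j\,\bigr\},\qquad 0\le j\le |S| .
\]
Some levels may be empty, and every element lies in exactly one level. Put
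\[
\ext_\exists(S)=\bigcup_{j=0}^{|S|}\min(L_j),\qquad
\ext_\forall(S)=\bigcup_{j=0}^{|S|}\max(L_j).
\]
Both sets are nonempty and can be computed with $O(|P|^2)$ comparisons.

\begin{lemma}\label{lemma:levels}
Let $S\subseteq P$.
\begin{enumerate}
\item[(i)] If $p\le q$ and $p,q$ lie in the same $S$-level, then every element of
$S$ below $q$ is below $p$.
\item[(ii)] $|\ext_Q(S)|\le w(|S|+1)$ for $Q\in\{\forall,\exists\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\{s\in S: s\le p\}$ is contained in $\{s\in S: s\le q\}$ and has the
same size. (ii) The set $\ext_Q(S)$ is a union of $|S|+1$ antichains.
\end{proof}

\subsection{Relativizing One Variable}

The next lemma is the heart of the proof. It makes no assumption about where the
variables stand in the prefix.

\begin{lemma}\label{lemma:relativize}
Let $\phi'$ be a relativization in $\pp$ of $\phi\in\cp$, and let $z$ be a
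variable with quantifier $Q$ and range $P$. Let $S\subseteq P$ contain the range
of every variable that has an edge to $z$ in $\mm_\phi$. Then changing the range
of $z$ to $\ext_Q(S)$ does not change the truth value of $\phi'$ in $\pp$.
\end{lemma}

\begin{proof}
Write $\phi'=\Pi\,(Qz\in P)\,\psi$, where $\Pi$ is the part of the prefix before
$z$. Fix arbitrary values, within their ranges, for the variables of $\Pi$. It
suffices to show that $(Qz\in P)\,\psi(z)$ and $(Qz\in\ext_Q(S))\,\psi(z)$ have
the same truth value. We claim that
\begin{equation}\label{eq:mono}
\text{if $p\le q$ and $p,q$ lie in the same $S$-level, then $\psi(q)$ implies $\psi(p)$.}
\end{equation}
Give the variables quantified in $\psi$ arbitrary values within their ranges, and
lower the value of $z$ from $q$ to $p$. Let $u$ be any variable other than $z$. A
true atom $z\le u$ stays true by transitivity. A true atom $u\le z$ stays true by
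Lemma~\ref{lemma:levels}(i), since the value of $u$ is in $S$. All other atoms
keep their truth values. Hence the matrix with $z=q$ implies the matrix with
$z=p$, for all values within the ranges. Such an implication is preserved when the
same relativized quantifier is applied to both sides. Applying the quantifiers of
$\psi$ in turn gives~\eqref{eq:mono}.

Let $Q=\exists$. If $\psi(q)$ holds for some $q\in P$, choose $p\le q$ minimal in
the level of $q$. Then $p\in\ext_\exists(S)$, and $\psi(p)$ holds
by~\eqref{eq:mono}.

Let $Q=\forall$. If $\psi(p)$ fails for some $p\in P$, choose $q\ge p$ maximal in
the level of $p$. Then $q\in\ext_\forall(S)$, and $\psi(q)$ fails
by~\eqref{eq:mono}.

In both cases the converse is immediate from $\ext_Q(S)\subseteq P$.
\end{proof}

\subsection{The Algorithm}

\begin{theorem}\label{th:main}
Given a poset $\pp$ and a sentence $\phi\in\cp$, one can decide whether
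$\pp\models\phi$ in time
\[
w^{k(k+1)}\cdot n^{O(1)},
\]
where $w=\mathrm{width}(\pp)$, $k=\|\phi\|$, and $n=\|(\pp,\phi)\|$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:acyclic}, we may assume that $\phi$ is acyclic and has
$m\le k$ variables. If $\pp$ is a chain, Proposition~\ref{prop:chain} gives the
answer in polynomial time, so let $w\ge2$.

List the variables as $v_1,\ldots,v_m$ so that every edge of $\mm_\phi$ goes from
a smaller to a larger index; the prefix itself is not reordered. Let $Q(v_i)$ be
the quantifier of $v_i$. Starting from $S_0=\emptyset$, compute in polynomial time
\[
D_i=\ext_{Q(v_i)}(S_{i-1}),\qquad S_i=S_{i-1}\cup D_i\qquad (i\in[m]).
\]
For $i=1,\ldots,m$ in turn, change the range of $v_i$ from $P$ to $D_i$. At step
$i$, any variable with an edge to $v_i$ is some $v_j$ with $j<i$, so its range is
already $D_j\subseteq S_{i-1}$. By Lemma~\ref{lemma:relativize}, no step changes
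the truth value of the sentence.

By Lemma~\ref{lemma:levels}(ii), we have $|S_i|+1\le(w+1)(|S_{i-1}|+1)$, and
therefore $|D_i|\le|S_i|<(w+1)^i$. Now evaluate the final relativization
recursively, trying every value in the range of each quantifier. The recursion
tree has depth $m$ and at most
\[
\prod_{i=1}^m|D_i|\;\le\;(w+1)^{m(m+1)/2}\;\le\; w^{k(k+1)}
\]
leaves, where we used $w+1\le w^2$. Each node takes polynomial time.
\end{proof}

\begin{corollary}[{\cite[Theorem~2 and Corollary~2]{BGS}}]
Model checking $\cp$ on posets is possible in time
$\exp^4_w(O(k))\cdot n^{O(1)}$. In particular, it is fixed-parameter tractable in
$k$ on every class of posets of bounded width.
\end{corollary}

\begin{proof}
If $w\ge2$, then $k(k+1)\le 4^k\le w^{2k}$, so
$w^{k(k+1)}\le\exp^2_w(2k)\le\exp^4_w(2k)$. If $w=1$, all three of these
quantities equal~$1$.
\end{proof}

\section{Conclusion}

We derived the tractability of quantified conjunctive queries on posets of bounded
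width from one monotonicity property, applied once per variable, and obtained a
parameter dependence of $w^{O(k^2)}$. The proof of Lemma~\ref{lemma:relativize}
uses only that the matrix is a monotone function of its atoms. Hence, for
$w\ge2$, the same time bound holds for prenex sentences whose matrix is built from
atoms $u\le v$ with both $\wedge$ and $\vee$, provided that the digraph of these
atoms is acyclic.

The dependence on $k$ cannot be polynomial unless $\mathrm{P}=\mathrm{NP}$, by the
hardness result in \cite[Theorem~1]{BGS}. We leave open whether $w^{O(k^2)}$ can
be improved to $w^{O(k)}$.

\end{document}
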